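\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{algo}[thm]{Algorithm}

\title{Exact Covers via Padded Matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bj\"orklund (STACS 2010) gave randomized polynomial space algorithms that decide
$k$-Dimensional Matching on $n$ vertices in $O^*(2^{n(k-2)/k})$ time and Exact Cover by
$k$-Sets in $O^*(c_k^n)$ time, with $c_3=1.496$, $c_4=1.642$, $c_5=1.721$ and an explicit
bound for every $k$. We give a short, self-contained proof of both results.

We pad the projected hyperedges with dummy vertices until they all have size two. One
determinant identity then serves both problems, with no loops, interpolation or dynamic
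programming. The runtime follows from one comparison of generating functions, which also
gives a formula for $c_k$.
\end{abstract}

\section{Introduction}
An exact cover of a $k$-uniform hypergraph is a set of edges that partitions the vertices.
Exact Cover by $k$-Sets (X$k$C) is the problem of deciding whether one exists, and
$k$-Dimensional Matching ($k$DM) is its restriction to $k$-partite hypergraphs. Both are
NP-complete for $k\ge3$~\cite{K72}. Bj\"orklund~\cite{B10} obtained fast algorithms for them by
placing determinants inside an inclusion--exclusion sum. This paper gives a simpler proof of
his two theorems, which we state for every $k\ge 2$.

\begin{thm}\label{thm:kDM}
There is a Monte Carlo algorithm that decides $k$DM on $n$ vertices in
$O^*(2^{n(k-2)/k})$ time and polynomial space. It has no false positives and fails with
probability at most $2^{-n}$.
\end{thm}

\begin{thm}\label{thm:XkC}
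There is a Monte Carlo algorithm that decides X$k$C on $n$ vertices in $O^*(c_k^n)$ time and
polynomial space, where
\[
c_k=\inf_{z>0}\ \frac{2+z}{\bigl(1+kz+\binom k2z^2\bigr)^{1/k}}.
\]
It has no false positives and fails with probability at most $2^{-n}$. The bases satisfy
$c_3<1.496$, $c_4<1.642$, $c_5<1.721$, $c_6<1.771$, $c_7<1.806$, and, for every $k$,
\begin{equation}\label{eq:general}
c_k<2\left(8.415\,k^{0.9-k}(k-1)^{0.6}(k-1.5)^{k-1.5}\right)^{-1/k}.
\end{equation}
\end{thm}

The strategy is Bj\"orklund's: choose a vertex set $U$ that meets every edge of a solution at
most twice, cover $U$ by a determinant, and cover the other vertices by inclusion--exclusion.
Most of the work in~\cite{B10} goes into the edges that meet $U$ fewer than two times, and into
making sure that exactly $n/k$ edges are chosen. We add dummy vertices to $U$ until it has
$2n/k$ elements, and let the short edges borrow from them. Every perfect matching of the
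resulting graph has $n/k$ edges, so both difficulties disappear. We also let the algorithm
compute the best size of $U$, and bound its cost without estimating any binomial coefficient.

\subsection{Previous Work}
Bj\"orklund and Husfeldt~\cite{BH08} applied inclusion--exclusion to exact covers and introduced
the projection on a random vertex set. The proof in~\cite{B10} combines this with the
matching test of Tutte~\cite{T47} and Lov\'asz~\cite{L79}, and with fingerprinting in
characteristic two in the style of Koutis~\cite{K08} and Williams~\cite{W09}. It is the closest
work to ours, and we take all of these ideas from it. Table~\ref{tab:compare} lists what changes.
Dummy vertices are a standard device in matching theory, as is bounding coefficients by
evaluating a generating function. Our contribution is to use the two in place of the machinery
in the middle column.

\begin{table}[ht]
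\centering\small
\begin{tabular}{|l|l|l|}
\hline
Step & In \cite{B10} & Here\\ \hline
Matrices & Edmonds for $k$DM, Tutte with loops for X$k$C & one loopless Tutte matrix\\ \hline
$|e\cap U|=1$ & loops, an extra variable, interpolation & padding\\ \hline
$|e\cap U|=0$ & dynamic programming and a convolution & padding\\ \hline
Parallel edges & a second cancellation argument & $(x+y)^2=x^2+y^2$\\ \hline
Runtime & trinomial sum, Stirling's formula, two parameters & inequality \eqref{eq:gf}\\ \hline
\end{tabular}
\caption{The steps of the original proof and of the present one.}
\label{tab:compare}
\end{table}

Bj\"orklund, Husfeldt, Kaski and Koivisto~\cite{BHKK17} extended both bounds to packings, using
sieves over labelings. Eiben, Koana and Wahlstr\"om~\cite{EKW25} generalized the bound for $k$DM
to matroid intersection through their determinantal sieving theorem. Alman, Li and
Pratt~\cite{ALP26} improved the bound for X$k$C when $k$ is large, in exponential space.

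Much stronger bounds have appeared very recently~\cite{CMZ26,KKN26,KPSZ26}. In particular, Koana,
Kumabe and Nederlof~\cite{KKN26} solve set cover with sets of bounded size in deterministic
$2^{o(n)}$ time and polynomial space, which implies the time and space bounds above for each
fixed $k$. Their proof sparsifies the instance with a container lemma, encodes the result as a
constraint satisfaction problem, and then invokes the algorithms of Anthropic and OpenAI that
refute the Exponential Time Hypothesis. Our aim is a short proof and not a better bound. Beyond
Gaussian elimination and the inequality of arithmetic and geometric means, the only result we
rely on is the Schwartz--Zippel lemma.

\section{Our Approach}

\subsection{Preliminaries}
The input is a hypergraph $H=(V,E)$ with $n\ge1$ vertices, each edge being a $k$-subset of $V$.
In $k$DM we are also given a partition of $V$ into parts $V_1,\dots,V_k$ of equal size, each of
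which meets every edge once. We assume that $N=n/k$ is an integer, since otherwise there is no
exact cover. Every exact cover has $N$ edges. The space bounds and the factors hidden by
$O^*$ are fixed polynomials in $n$ and $|E|$, and so are polynomial in $n$ for each $k$.

\begin{definition}
A set $U\subseteq V$ is \emph{thin} for an exact cover $S$ if $|e\cap U|\le2$ for all $e\in S$.
\end{definition}

\begin{lem}[Schwartz--Zippel \cite{S80,Z79}]\label{lem:sz}
A nonzero polynomial of total degree $d$ over a finite field $F$ vanishes at a uniformly random
point with probability at most $d/|F|$.
\end{lem}

We work over $F=\mathrm{GF}(2^m)$, where $4N\le 2^m<8N$. This field is small enough to construct
by exhaustive search in polynomial time.

\subsection{Determinants}
Let $G$ be a loopless multigraph. We call its edges \emph{links}, to tell them from the edges of
$H$, and give each link $\ell$ a variable $x_\ell$. The Tutte matrix $T(G)$ has rows and columns
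indexed by the vertices of $G$. Its entry $T_{ab}$ is the sum of $x_\ell$ over the links joining
$a$ and $b$. The following form of Tutte's identity~\cite{T47} is well known.

\begin{lem}\label{lem:tutte}
In characteristic two, $\det T(G)=\sum_M\prod_{\ell\in M}x_\ell^2$, where $M$ ranges over the
perfect matchings of $G$.
\end{lem}

\begin{proof}
Since $-1=1$, we have $\det T(G)=\sum_\sigma\prod_aT_{a\sigma(a)}$. The matrix is symmetric, so
the terms of $\sigma$ and $\sigma^{-1}$ are equal, and they cancel unless $\sigma=\sigma^{-1}$.
The diagonal is zero, so permutations with a fixed point contribute nothing. Each remaining
$\sigma$ is a partition of the vertices into pairs $\{a,b\}$, and contributes the product of
$T_{ab}^2$ over these pairs. Squaring is additive, so $T_{ab}^2$ is the sum of $x_\ell^2$ over
the links joining $a$ and $b$. Expanding the products gives each perfect matching once.
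\end{proof}

\subsection{Padding}
Fix $U\subseteq V$ with $|U|\le2N$, and let $D$ be a set of $2N-|U|$ new vertices.

\begin{definition}
The \emph{padded graph} $G$ has vertex set $U\cup D$. For every $e\in E$ and every two-element set
$\{a,b\}\subseteq U\cup D$ with $\{a,b\}\cap U=e\cap U$, it has one link joining $a$ and $b$,
\emph{labeled} $e$. A perfect matching of $G$ is \emph{covering} if the union of its labels
contains $V\setminus U$.
\end{definition}

\begin{lem}\label{lem:pad}
If $G$ has a covering perfect matching, then $H$ has an exact cover. If $U$ is thin for an exact
cover of $H$, then $G$ has a covering perfect matching.
\end{lem}

\begin{proof}
A perfect matching has $N$ links, and each vertex of $U$ lies in the label of the link that
matches it. The labels of a covering perfect matching are therefore $N$ sets of size $k$ that
cover all $kN$ vertices of $H$. They must be pairwise disjoint.

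Now let $U$ be thin for $S$. The $N$ sets $e\cap U$ with $e\in S$ are disjoint, have union $U$,
and have at most two elements each. Bringing them all to size two takes $2N-|U|=|D|$ further
elements. Distributing $D$ among them gives a perfect matching with label set $S$, and this
matching is covering.
\end{proof}

\subsection{Inclusion--Exclusion}
For $X\subseteq V\setminus U$, let $G_X$ be $G$ without the links whose labels meet $X$.

\begin{lem}\label{lem:sieve}
In characteristic two,
\begin{equation}\label{eq:sieve}
\sum_{X\subseteq V\setminus U}\det T(G_X)=\sum_{M\text{ covering}}\ \prod_{\ell\in M}x_\ell^2 .
\end{equation}
\end{lem}

\begin{proof}
Expand each determinant by Lemma~\ref{lem:tutte}. A perfect matching of $G$ whose labels miss
exactly $r$ vertices of $V\setminus U$ is present in $G_X$ for exactly $2^r$ sets $X$. This
number is odd only when $r=0$.
\end{proof}

\begin{cor}\label{cor:test}
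There is a randomized test that, given $H$ and $U\subseteq V$ with $|U|\le2N$, runs in
$O^*(2^{n-|U|})$ time and polynomial space. It never accepts if $H$ has no exact cover. It
accepts with probability at least $1/2$ if $U$ is thin for some exact cover.
\end{cor}

\begin{proof}
Give the at most $\binom{2N}{2}|E|$ variables independent uniform values in $F$. Evaluate the left
side of \eqref{eq:sieve} one determinant at a time by Gaussian elimination, and accept if the sum
is nonzero. On the right side, distinct matchings give distinct monomials, all of degree
$2N\le|F|/2$. So the polynomial is nonzero exactly when $G$ has a covering perfect matching, and
Lemmas~\ref{lem:pad} and~\ref{lem:sz} give both claims.
\end{proof}

\section{$k$-Dimensional Matching}
\begin{proof}[Proof of Theorem~\ref{thm:kDM}]
The set $U=V_1\cup V_2$ has size $2N$ and is thin for every exact cover. Run the test of
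Corollary~\ref{cor:test} $n$ times on it, and accept if any run does. The failure probability is
at most $2^{-n}$, and the time is $O^*(2^{n-2N})=O^*(2^{n(k-2)/k})$.
\end{proof}

\section{Exact Cover by $k$-Sets}
Here no thin set is given, so we draw $U$ at random. Define $Q$ and the positive integers
$g_0,\dots,g_{2N}$ by
\[
Q(z)=1+kz+\binom k2z^2,\qquad Q(z)^N=\sum_{u=0}^{2N}g_uz^u .
\]
A thin set for a given exact cover takes zero, one or two vertices from each of its $N$ edges.
Hence there are exactly $g_u$ thin sets of size $u$, and a uniformly random $u$-subset of $V$ is
thin with probability $p_u=g_u/\binom nu$. The numbers $p_u\le1$ depend only on $n$, $k$ and $u$,
and can be computed in polynomial time by expanding $Q^N$.

\subsection{The Algorithm}
\begin{algo}\label{algo}
Find the $u\in\{0,\dots,2N\}$ that minimizes $2^{n-u}/p_u$. Run the test of
Corollary~\ref{cor:test} on $\lceil 2n/p_u\rceil$ independent, uniformly random $u$-subsets of
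$V$, and accept if any run does.
\end{algo}

The algorithm uses polynomial space and has no false positives. If an exact cover exists, each
run accepts with probability at least $p_u/2$. The failure probability is then at most
$(1-p_u/2)^{2n/p_u}\le\exp(-n)<2^{-n}$.

\subsection{Runtime Analysis}
Algorithm~\ref{algo} takes $O^*(t)$ time, where $t=\min_u2^{n-u}/p_u$. By definition,
$t\,g_u\le\binom nu2^{n-u}$ for every $u\le 2N$. Multiplying by $z^u$ and summing, we get for
every $z>0$
\begin{equation}\label{eq:gf}
t\,Q(z)^{n/k}\ \le\ \sum_{u=0}^{n}\binom nu2^{n-u}z^u\ =\ (2+z)^n .
\end{equation}
Thus $t\le c_k^n$, which is the time bound of Theorem~\ref{thm:XkC}.

It remains to check the stated estimates for $c_k$, by substituting values of $z$ in
$c_k^k\le(2+z)^k/Q(z)$. For the five listed constants take $z=5/(2k-4)$; the arithmetic is in
Table~\ref{tab:values}.

\begin{table}[ht]
\centering
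\begin{tabular}{|c|c|c|c|c|}
\hline
$k$ & $z$ & $Q(z)$ & $(2+z)^k/Q(z)$ & stated constant to the power $k$\\ \hline
3 & $5/2$ & $109/4$  & $<3.345$  & $1.496^3>3.348$\\ \hline
4 & $5/4$ & $123/8$  & $<7.257$  & $1.642^4>7.269$\\ \hline
5 & $5/6$ & $109/9$  & $<15.077$ & $1.721^5>15.097$\\ \hline
6 & $5/8$ & $679/64$ & $<30.839$ & $1.771^6>30.853$\\ \hline
7 & $1/2$ & $39/4$   & $<62.601$ & $1.806^7>62.664$\\ \hline
\end{tabular}
\caption{Upper bounds on $c_k^k$ for small $k$.}
\label{tab:values}
\end{table}

For \eqref{eq:general}, put $h=k-1.5$ and $z=3/h$. Then $2+z=2k/h$, and
\[
c_k^k\le\frac{(2k)^kh^{2-k}}{8.5k^2-12k+2.25}.
\]
The $k$th power of the right side of \eqref{eq:general} is a fraction with the same numerator,
so we only need to compare denominators:
\begin{equation}\label{eq:last}
8.415\,k^{0.9}(k-1)^{0.6}h^{0.5}<8.5k^2-12k+2.25 .
\end{equation}
For $k=4$ the two sides are $89.56\ldots$ and $90.25$. In general, the weighted inequality of
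arithmetic and geometric means gives $k^{0.9}(k-1)^{0.1}\le k-0.1$ and
$(k-1)^{0.5}h^{0.5}\le k-1.25$. So the right side of \eqref{eq:last} exceeds the left by at least
\[
8.5k^2-12k+2.25-8.415(k-0.1)(k-1.25)=0.085k^2-0.63975k+1.198125 .
\]
This quadratic is positive at $k=3$ and $k=5$ and has its minimum between them, so it is positive
at every integer other than $4$. This proves \eqref{eq:general} and completes the proof of
Theorem~\ref{thm:XkC}. \qed

\begin{thebibliography}{99}
\bibitem{ALP26} J.~Alman, B.~Li and K.~Pratt. An algorithm for $k$-set cover.
arXiv:2608.08328, 2026.

\bibitem{B10} A.~Bj\"orklund. Exact covers via determinants. In \emph{Proc.\ STACS 2010},
LIPIcs 5, pages 95--106, 2010.

\bibitem{BH08} A.~Bj\"orklund and T.~Husfeldt. Exact algorithms for exact satisfiability and
number of perfect matchings. \emph{Algorithmica}, 52(2):226--249, 2008.

\bibitem{BHKK17} A.~Bj\"orklund, T.~Husfeldt, P.~Kaski and M.~Koivisto. Narrow sieves for
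parameterized paths and packings. \emph{J.\ Comput.\ Syst.\ Sci.}, 87:119--139, 2017.

\bibitem{CMZ26} L.~Chen, Y.~Mao and G.~Zhang. Refuting the Set Cover Conjecture via decision
sparsification. arXiv:2612.05587, 2026.

\bibitem{EKW25} E.~Eiben, T.~Koana and M.~Wahlstr\"om. Determinantal sieving.
\emph{TheoretiCS}, 4, Article 21, 2025.

\bibitem{K72} R.~M.~Karp. Reducibility among combinatorial problems. In \emph{Complexity of
Computer Computations}, pages 85--103. Plenum, 1972.

\bibitem{KKN26} T.~Koana, S.~Kumabe and J.~Nederlof. Subexponential-time algorithms for $k$-Set
Cover and Hamiltonicity via containers. arXiv:2612.05927, 2026.

\bibitem{K08} I.~Koutis. Faster algebraic algorithms for path and packing problems. In
\emph{Proc.\ ICALP 2008}, pages 575--586, 2008.

\bibitem{KPSZ26} M.~Kundu, F.~Panolan, S.~Saurabh and M.~Zehavi. After ETH: Canonical
sparsification for set packing and covering. arXiv:2612.10660, 2026.

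\bibitem{L79} L.~Lov\'asz. On determinants, matchings, and random algorithms. In
\emph{Proc.\ FCT 1979}, pages 565--574, 1979.

\bibitem{S80} J.~T.~Schwartz. Fast probabilistic algorithms for verification of polynomial
identities. \emph{J.\ ACM}, 27(4):701--717, 1980.

\bibitem{T47} W.~T.~Tutte. The factorization of linear graphs. \emph{J.\ London Math.\ Soc.},
22:107--111, 1947.

\bibitem{W09} R.~Williams. Finding paths of length $k$ in $O^*(2^k)$ time.
\emph{Inform.\ Process.\ Lett.}, 109(6):315--318, 2009.

\bibitem{Z79} R.~Zippel. Probabilistic algorithms for sparse polynomials. In
\emph{Proc.\ EUROSAM 1979}, pages 216--226, 1979.
\end{thebibliography}

\end{document}
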